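\documentclass{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{prop}{Proposition}
\newenvironment{proof}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the Darboux-Halphen systems in higher dimensions:\\ Lie without Jacobi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lie's construction gives quadratic generalizations of the Darboux-Halphen system in any dimension $n$. For $n=3$ all of them also come from Jacobi's construction, with a rational multiplier and holonomic first integrals. We prove that for every $n\geq4$ a very general system has no differentially algebraic first integral and no differentially algebraic multiplier, and we give explicit examples. The proof rests on a criterion valid for all polynomial vector fields: a differentially algebraic first integral exists if and only if some quotient of two holonomic functions is a first integral.
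\end{abstract}

\section{Introduction}
The Darboux-Halphen system
\begin{equation}\label{dh}
\dot x_i=x_jx_k-x_i(x_j+x_k)\,,\qquad \{i,j,k\}=\{1,2,3\}\,,
\end{equation}
was solved by Halphen in 1881 \cite{hal}. It has no rational first integral \cite{ms}, but it has two transcendental ones, which are expressed through complete elliptic integrals. Hypergeometric functions play the same role for its three-dimensional generalizations \cite{ohy,ch,gui}.

Tsiganov \cite{ts} obtained (\ref{dh}) in two ways, see also \cite{ts2}. Jacobi's construction builds the vector field from given first integrals and a given multiplier. Lie's construction finds it as a solution $E$ of the $sl(2)$ relations
\begin{equation}\label{sl2}
[H,E]=2E\,,\quad [H,F]=-2F\,,\quad [E,F]=H\,,\qquad
H=2\sum x_i\partial_i\,,\quad F=\sum a_i\partial_i\,,
\end{equation}
where $a_1,\ldots,a_n$ are fixed nonzero numbers. In any dimension the solutions are
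\begin{equation}\label{fam}
E=\sum_{k=1}^n\left(-\frac{x_k^2}{a_k}+g_k\right)\partial_k\,,
\end{equation}
with $g_k$ homogeneous of degree two in the variables $a_ix_j-a_jx_i$. We denote by $\mathcal H_n$ the affine space of fields (\ref{fam}) in which all $g_k$ are complex polynomials. For $n>3$ the multiplier and the first integrals are found in \cite{ts} only at $g_k=0$, and the generic case is left open.

Our aim is to settle this case. We first reduce the problem, for arbitrary $n$ and $g_k$, to a divergence-free field in $n-1$ variables and a linear equation of second order. We then show that the two constructions separate exactly at $n=4$. For every $n\geq4$, and for all $E$ outside a countable union of proper algebraic subsets of $\mathcal H_n$, no first integral, no multiplier and no complete solution is differentially algebraic, even locally. This is our main result, Proposition \ref{main}. An explicit example is
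\begin{equation}\label{ex}
\left\{\begin{array}{l}
\dot x_i=-x_i^2+y_1^2+y_i^2+y_{i+1}^2\,,\qquad i=1,\ldots,n-1\,,\\
\dot x_n=-x_n^2+y_1^2\,,
\end{array}\right.
\end{equation}
where $y_i=x_i-x_n$ for $i<n$ and $y_n$ stands for $y_1$.

\subsection{Jacobi's construction and differentially algebraic functions}
Let $X$ be a polynomial vector field on $\mathbb C^n$. A first integral, or characteristic function, is a solution of $Xf=0$ with $\mathrm df\neq0$. A multiplier is a solution $M\neq0$ of $\dv(MX)=0$. Both exist near any point where $X\neq0$. So the real question about Jacobi's construction is which class of functions it needs.

Put $K=\mathbb C(x_1,\ldots,x_n)$. Let $f$ be a holomorphic germ or, more generally, an element of a field extension of $K$ to which $\partial_1,\ldots,\partial_n$ extend as commuting derivations. It is called
\begin{itemize}
\item \emph{holonomic}, if the derivatives $\partial^\alpha f$, $|\alpha|\geq0$, span a finite-dimensional vector space over $K$;
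\item \emph{differentially algebraic}, or \emph{D-algebraic}, if they generate a field of finite transcendence degree over $K$.
\end{itemize}
Holonomic germs form a ring. They are the components of solutions of integrable linear systems with rational coefficients.

A germ is D-algebraic exactly when it lies in an algebra of germs that is stable under differentiation and has finite transcendence degree over $\mathbb C$. By the chain rule, the class is therefore closed under algebraic operations, integration of closed 1-forms, composition, and passage to inverse and implicit functions. It contains every solution of an algebraic ordinary differential equation, linear or not. Thus it includes all finite expressions in elementary, Liouvillian, elliptic and modular functions, and in hypergeometric functions and Painlev\'e transcendents with fixed parameters.

\subsection{Darboux polynomials and first integrals in closed form}
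A Darboux polynomial of $X$ is a nonconstant polynomial $P$ such that $XP=kP$ with a polynomial cofactor $k$, possibly zero. Its irreducible factors are again Darboux polynomials. If $X$ is homogeneous, then $k$ is homogeneous and all homogeneous components of $P$ satisfy the same equation.

Singer \cite{sin} described the planar fields with a Liouvillian first integral, and his theorem has recently been extended to higher dimensions \cite{acpw,kss}. For foliations of codimension one Casale \cite{cas} went beyond the Liouvillian class by means of Malgrange's groupoid \cite{mal}: a first integral in a strongly normal extension yields one of meromorphic, Darboux, Liouville or Riccati type. These results do not suffice here. The fields (\ref{fam}) have codimension $n-1$, and already the integrals of (\ref{dh}) involve non-Liouvillian functions. Proposition \ref{crit} covers all dimensions and all D-algebraic integrals. We have not found it in the literature.

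Apart from textbook facts, we use two published theorems.
\begin{itemize}
\item \emph{Rosenlicht} \cite{ros}. If an algebraic group acts on an irreducible variety, then invariant rational functions separate orbits in general position. In particular, if all of them are constant, there is an open orbit.
\item \emph{Jouanolou} \cite{jou} for $m=3$, \emph{\.Zo\l\k{a}dek} \cite{zol} for all $m\geq3$. The field
\begin{equation}\label{jou}
y_2^2\frac{\partial}{\partial y_1}+y_3^2\frac{\partial}{\partial y_2}+\cdots+y_1^2\frac{\partial}{\partial y_m}
\end{equation}
has no Darboux polynomial.
\end{itemize}

\section{Lie's construction in $\mathbb C^n$}
\subsection{Normal form}
Take linear coordinates $u,y_1,\ldots,y_{n-1}$ in which $F=\partial_u$, and put $R=\sum y_i\,\partial/\partial y_i$. Then $H=2(u\partial_u+R)$, and the relation $[E,F]=H$ reads $\partial_uE=-H$. Hence
\begin{equation}\label{nf}
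E=\bigl(q(y)-u^2\bigr)\partial_u-2uR+V\,,\qquad V=\sum_{i=1}^{n-1}V_i(y)\frac{\partial}{\partial y_i}\,,
\end{equation}
where $q$ and $V_i$ are arbitrary homogeneous functions of degree two. In particular, $[R,V]=V$.

Let $\ell(y)$ be homogeneous of degree one. Taking $u+\ell$ instead of $u$ preserves the volume form and replaces $V$ and $q$ by $V+2\ell R$ and $q+V\ell+\ell^2$. Since $\dv(\ell R)=n\ell$, the choice $\ell=-\dv V/(2n)$ gives
\begin{equation}\label{div}
\dv V=0\,,\qquad \dv E=-2nu\,.
\end{equation}
We assume (\ref{div}) from now on. For $E\in\mathcal H_n$ this change is linear, and $E\mapsto(V,q)$ is a polynomial map of $\mathcal H_n$ onto the space of pairs consisting of a divergence-free quadratic field and a quadratic form.

\subsection{Multiplier and characteristic functions}
If $V=0$, then $y_1^{-n}$ is a multiplier, and the ratios $y_i/y_1$, $i\geq2$, together with $(u^2+q)/y_1$ are $n-1$ independent first integrals.

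If $V\neq0$, then $V$ is not proportional to $R$, by (\ref{div}). Near a generic point take a hypersurface $S$ in the $y$-space tangent to $R$ and transversal to $V$. Choose coordinates $\rho\neq0$, $J_1,\ldots,J_{n-3}$ on $S$ with $R\rho=\rho$ and $RJ_i=0$. Extend them as first integrals of $V$, and define $z$ by $Vz=\rho$, $z|_S=0$. The functions $R\rho-\rho$, $RJ_i$ and $Rz$ are annihilated by $V$ and vanish on $S$, so they vanish identically. Therefore
\[
R=\rho\,\partial_\rho\,,\qquad V=\rho\,\partial_z\,,\qquad q=\rho^2\,U(z,J)\,.
\]

\begin{prop}\label{red}
Let $\psi_1(z,J)$ and $\psi_2(z,J)$ be solutions of
\begin{equation}\label{lin}
\partial_z^2\psi+U(z,J)\,\psi=0
\end{equation}
with Wronskian one. Then $M=\rho^{-n}$ is a multiplier of $E$, and
\[
J_1,\ldots,J_{n-3}\,,\qquad I_a=u\rho^{-1/2}\psi_a+\rho^{1/2}\partial_z\psi_a\,,\quad a=1,2\,,
\]
are functionally independent first integrals of $E$.
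\end{prop}
\begin{proof}
We have $E=(\rho^2U-u^2)\partial_u-2u\rho\,\partial_\rho+\rho\,\partial_z$. This gives $EM=2nuM$, $EJ_i=0$ and $EI_a=\rho^{3/2}(\partial_z^2\psi_a+U\psi_a)=0$. Independence follows from $\partial(I_1,I_2)/\partial(u,\rho)=1/(2\rho)$.
\end{proof}

For $n=3$ such a reduction goes back to Halphen, see \cite{ohy,ch,gui}. In general (\ref{lin}) describes a projective structure along the leaves of the foliation that $V$ defines on $\mathbb P^{n-2}$. Such structures are studied in \cite{dg}.

\begin{prop}\label{three}
Every $E\in\mathcal H_3$ has a rational multiplier and two independent holonomic first integrals.
\end{prop}
\begin{proof}
We may assume $V\neq0$. A divergence-free quadratic field in the plane has a cubic Hamiltonian, whose reciprocal is a multiplier of $E$ by (\ref{nf}) and (\ref{div}). The function $\varphi=\rho^{-1/2}\psi_a$ satisfies $F\varphi=0$, $R\varphi=-\varphi/2$ and $V^2\varphi=-q\varphi$. So the space $K\varphi+K\,V\varphi$ is stable under $F$, $R$ and $V$, which form a basis of the rational vector fields. This space contains $I_a=u\varphi+V\varphi$.
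\end{proof}

As an example with $n=4$, take Euler's top $V=(y_2y_3,y_3y_1,y_1y_2)$. We can put $\rho^2=y_1^2-y_3^2$, $J^2\rho^2=y_1^2-y_2^2$ and $y_1=J\rho\,\mathrm{sn}(z,J)$. Then $(y_1^2-y_3^2)^{-2}$ is a multiplier for every $q$, and for $q=-\nu(\nu+1)y_1^2$ equation (\ref{lin}) is Lam\'e's equation. We shall see that such examples are exceptional.

\section{Differentially algebraic first integrals}
A rational first integral is a quotient of two polynomials with a common cofactor. We show that the existence of a D-algebraic first integral is decided in the same way, with holonomic functions in place of polynomials.

\begin{prop}\label{crit}
For a polynomial vector field $X$ on $\mathbb C^n$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $X$ has a D-algebraic first integral in some differential extension of $K$;
\item[(b)] for some polynomial $k$, the equation $Xh=kh$ is satisfied by two holonomic germs that are linearly independent over $\mathbb C$.
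\end{itemize}
\end{prop}

If (b) holds, the quotient of the two germs gives (a). If $X$ has a rational first integral, its numerator and denominator give (b). So in the next two subsections we assume that $X$ has no rational first integral and that $f$ is a D-algebraic one, and we prove (b).

The idea is to study the linear equations for the infinitesimal transformations that preserve all differential relations satisfied by $f$. It comes from the Galois theory of foliations \cite{mal,cas}, where Proposition \ref{trans} corresponds to the transitivity of Malgrange's groupoid. Our proof does not use results of that theory.

\subsection{Determining equations}
Let $L$ be the field generated over $K$ by all $\partial^\alpha f$. Let $\mathfrak p$ be the ideal of polynomials $Q\in K[v_\alpha]$ that vanish at $v_\alpha=\partial^\alpha f$. It is stable under total derivatives.

Let $\xi=\sum\xi_i\partial_i$ be an indeterminate vector field, and let $\Lambda$ be the $K$-space with basis $\partial^\alpha\xi_i$. The derivations $\partial_i$ act on $\Lambda$ and on $L\otimes_K\Lambda$. For $Q\in\mathfrak p$ put
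\[
Q_*=\sum_\alpha\frac{\partial Q}{\partial v_\alpha}(f)\,\partial^\alpha(\xi f)\ \in\ L\otimes_K\Lambda\,,\qquad \xi f=\sum_i\partial_if\otimes\xi_i\,.
\]
Linearization commutes with total derivatives, so $\partial_i(Q_*)=(\partial_iQ)_*$.

For a subset $T\subset L\otimes\Lambda$ let $\langle T\rangle$ be the smallest $K$-subspace of $\Lambda$ such that $T\subset L\otimes\langle T\rangle$. It is spanned by the $\lambda_j$ in the expansions $t=\sum b_j\otimes\lambda_j$ of the elements $t\in T$, with $b_j$ linearly independent over $K$. If $T$ is stable under $\partial_i$, then so is $\langle T\rangle$, because
\[
\sum b_j\otimes\partial_i\lambda_j=\partial_it-\sum\partial_ib_j\otimes\lambda_j\ \in\ L\otimes\langle T\rangle\,.
\]
The same holds in any quotient of $\Lambda$ by a stable subspace. Our determining equations form the stable subspace
\[
\Sigma=\bigl\langle\{Q_*:\ Q\in\mathfrak p\}\bigr\rangle\subset\Lambda\,.
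\]

\begin{prop}\label{trans}
The space $\Sigma$ contains no nonzero element of the form $\lambda=\sum c_i\xi_i$, $c_i\in K$.
\end{prop}
\begin{proof}
Let $\lambda\in\Sigma$ be of this form. Let $Q_1,\ldots,Q_s$ be a $K$-basis of the elements of $\mathfrak p$ of order at most $m$ and degree at most $d$. We take $m$ and $d$ so large that $\lambda\in\langle Q_{1*},\ldots,Q_{s*}\rangle$.

Regard $v_\alpha$, $|\alpha|\leq m$, as coordinates on the $m$-jets of a function $v$ at a point $x$. The flow of a field $\xi$ acts on these jets with generator
\[
\hat\xi=\sum_i\xi_i\frac{\partial}{\partial x_i}+\sum_{|\alpha|\leq m}\Bigl(\xi(\partial^\alpha v)-\partial^\alpha(\xi v)\Bigr)\frac{\partial}{\partial v_\alpha}\,.
\]
The terms of order $m+1$ cancel, and the expression in brackets is bilinear in the $m$-jets of $\xi$ and $v$. By the chain rule,
\begin{equation}\label{hat}
(\hat\xi Q)(f)=-Q_*\qquad\mbox{for }Q\in\mathfrak p\mbox{ of order at most }m\,.
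\end{equation}
Since $Xf=0$, it follows that $\hat XQ_j=\sum_l\beta_{jl}Q_l$ with $\beta_{jl}\in K$.

Let $\mathcal U$ be a dense Zariski open set on which all these coefficients are regular and the polynomials $Q_j(x,\cdot)$ are linearly independent. Their span $\sigma(x)$ defines a morphism from $\mathcal U$ to the Grassmannian of $s$-planes in the space of polynomials of degree at most $d$ in the $v_\alpha$. The connected algebraic group $\Gamma$ of $m$-jets of automorphisms of $(\mathbb C^n,0)$ acts on this Grassmannian. We identify jets at different points by translation. Integrating the linear equations $\hat XQ_j=\sum\beta_{jl}Q_l$, we see that along a local trajectory of $X$ the point $\sigma(x)$ stays in one $\Gamma$-orbit.

Let $Z$ be the closure of $\Gamma\sigma(\mathcal U)$, an irreducible variety. An invariant rational function on $Z$ is regular on a dense $\Gamma$-stable open set, and this set meets $\sigma(\mathcal U)$. The composition of the function with $\sigma$ is rational and is annihilated by $X$, so it is constant. Hence the function is constant on $Z$. By Rosenlicht's theorem $Z$ has an open orbit, and $\sigma$ maps a dense open subset of $\mathcal U$ into it.

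Fix $i$. At a generic point $x$ the vector $\mathrm d\sigma(\partial_i)$ is then tangent to the orbit. The Lie algebra of $\Gamma$ consists of the $m$-jets of fields vanishing at the origin. So there is an $m$-jet of a field $\xi$ at $x$ such that
\[
\xi(x)=\partial_i\,,\qquad (\hat\xi Q_j)(x,\cdot)\in\sigma(x)\,,\quad j=1,\ldots,s\,.
\]
These are linear algebraic equations for the jet, with rational coefficients. Being solvable at a generic point, they are solvable over $K$. A solution gives a $K$-linear map $e:\Lambda\to K$ with $e(\xi_l)=\delta_{il}$ and $e(\hat\xi Q_j)\in\mathfrak p$. By (\ref{hat}) we have $(1\otimes e)Q_{j*}=0$ for all $j$. Thus $e$ vanishes on $\langle Q_{1*},\ldots,Q_{s*}\rangle$, and $c_i=e(\lambda)=0$.
\end{proof}

\subsection{Construction of the holonomic functions}
We now complete the proof of Proposition \ref{crit}. Denote by $\nabla_i$ the commuting operators induced by $\partial_i$ on $\Lambda/\Sigma$, and put $\nabla_Y=\sum Y_i\nabla_i$.

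\smallskip\noindent\emph{Step 1. A linear system of finite rank.}
Let $\delta_\alpha$ be the class of $\partial^\alpha(\xi f)$ in $L\otimes(\Lambda/\Sigma)$. Choose a transcendence basis of $L$ over $K$ among the derivatives of $f$; it is finite. The minimal equation of any other derivative $\partial^\alpha f$ over this basis gives $Q\in\mathfrak p$ with $(\partial Q/\partial v_\alpha)(f)\neq0$. The class of $Q_*$ is zero, so $\delta_\alpha$ is an $L$-linear combination of the $\delta_\beta$ that correspond to the basis. Hence
\[
N=\bigl\langle\{\delta_\alpha\}\bigr\rangle\subset\Lambda/\Sigma
\]
has finite dimension over $K$. It is stable under all $\nabla_i$.

\smallskip\noindent\emph{Step 2. An invariant space of 1-forms.}
Write $\mathrm df=\sum_{a=1}^\nu b_a\eta^a$ with $b_a\in L$, rational 1-forms $\eta^a$, and $\nu\geq1$ minimal. Both families are then linearly independent over $K$. Let $\Omega$ be the $K$-span of the $\eta^a$. The map $\eta\mapsto\eta(\xi)$ sends $\Omega$ onto $\langle\delta_0\rangle\subset N$, and it is injective by Proposition \ref{trans}. We regard $\Omega$ as a subspace of $N$.

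A rational field $Y$ is annihilated by $\Omega$ if and only if $Yf=0$. In particular, $X$ is such a field. For any such $Y$ the identity $\mathcal L_Y\mathrm df=0$ gives $\mathcal L_Y\Omega\subset\Omega$. Moreover, $Q=Yv$ belongs to $\mathfrak p$, and
\[
Q_*=Y(\xi f)=[Y,\xi]f=\sum b_a\otimes\eta^a([Y,\xi])\,.
\]
So $\eta([Y,\xi])\in\Sigma$ for every $\eta\in\Omega$. Since $Y(\eta(\xi))=(\mathcal L_Y\eta)(\xi)+\eta([Y,\xi])$, we obtain
\begin{equation}\label{lie}
\nabla_Y\eta=\mathcal L_Y\eta\,,\qquad \eta\in\Omega\,.
\end{equation}
Let $\theta$ be a generator of $\bigwedge^\nu\Omega$ with coprime polynomial coefficients. Then $\mathcal L_X\theta=k\theta$ with $k\in K$, and $k$ is a polynomial because $k\theta$ is a polynomial form. By (\ref{lie}) we have $\nabla_X\theta=k\theta$ in $\bigwedge^\nu N$.

Let $N'\subset\bigwedge^\nu N$ be the $K$-span of all $\nabla^\alpha\theta$. Consider the $K$-linear maps $\chi$ from $N'$ to the meromorphic germs at a generic point that satisfy $\chi\nabla_i=\partial_i\chi$. By the Frobenius theorem they form a complex vector space of dimension $\dim_KN'$. Each $\chi$ is determined by $h=\chi(\theta)$. This germ is holonomic and satisfies $Xh=kh$. This proves (b) when $\dim_KN'\geq2$.

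\smallskip\noindent\emph{Step 3. The case $\dim_KN'=1$.}
Applying $\nabla_i$ to $\eta\wedge\theta=0$ we get $\nabla_i\eta\wedge\theta=0$ for $\eta\in\Omega$. So $\Omega$ is stable under all $\nabla_i$. Near a generic point choose a $\nabla$-horizontal basis $\omega^1,\ldots,\omega^\nu$. In column notation,
\[
\eta=B\omega\,,\qquad \mathrm dB=\Theta B\,,
\]
where $\Theta$ is a matrix of rational 1-forms. The entries of $B$ and $B^{-1}$ are holonomic. By (\ref{lie}), $\iota_Y\mathrm d\omega^a=\mathcal L_Y\omega^a=0$ for every $Y$ annihilated by $\Omega$. Therefore
\[
\mathrm d\omega^a=-\frac12\sum_{b,c}C^a_{bc}\,\omega^b\wedge\omega^c\,,\qquad C^a_{bc}=-C^a_{cb}\,,\qquad XC^a_{bc}=0\,.
\]
The 2-forms $B\,\mathrm d\omega=\mathrm d\eta-\Theta\wedge\eta$ are rational. Hence the components $t^a_{bc}$ of the tensor $C$ in the basis $\eta$ are rational, and the functions $C^a_{bc}$ are holonomic.

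It now suffices to find a holonomic first integral $h$, since the pair $1,h$ satisfies (b) with cofactor zero. If some $C^a_{bc}$ is not constant, we take this function. If all $C^a_{bc}$ vanish, we take a primitive of $\omega^1$.

In the remaining case we use the reciprocal connection of a parallelism, cf.\ \cite{bc}. The $C^a_{bc}$ are constants, not all zero, and $\mathrm d^2=0$ gives the Jacobi identity for them. So the nonzero matrix $A^a_c=\sum_bC^a_{bc}\,\omega^b$ satisfies $\mathrm dA+A\wedge A=0$. Let $G$ be an invertible solution of $\mathrm dG=-AG$. It is not constant, and $XG=0$. Finally,
\[
\mathrm d(BG)=(\Theta-BAB^{-1})\,BG\,,\qquad (BAB^{-1})^a_c=\sum_bt^a_{bc}\,\eta^b\,.
\]
This system has rational coefficients, so the entries of $BG$ and of $G=B^{-1}(BG)$ are holonomic. A nonconstant entry of $G$ is the required integral. Proposition \ref{crit} is proved.

\subsection{Homogeneous vector fields}
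\begin{prop}\label{hom}
A homogeneous polynomial vector field without Darboux polynomials has no D-algebraic first integral in any differential extension of $K$.
\end{prop}
\begin{proof}
Let $h$ be a holonomic solution of $Xh=kh$ with $k$ polynomial. We claim that $h$ is entire. It continues analytically along all paths that avoid the polar hypersurface $D$ of its linear system, and its branches span a local system of finite rank. Let $D'\subset D$ consist of the singular points of $D$ and the points where $X$ is not transversal to $D$. No component of $D$ is invariant, so $D'$ has codimension at least two in $\mathbb C^n$.

Near a point of $D\setminus D'$ choose coordinates $(t,z)$ on a polydisc such that $X=\partial_t$ and $D=\{t=0\}$. For any branch of $h$ the function $h\exp\bigl(-\int_0^tk\,\mathrm dt\bigr)$ does not depend on $t$. So each branch is single-valued in the polydisc and extends holomorphically across $D$. Since $\mathbb C^n\setminus D'$ is simply connected, $h$ is single-valued there, and by Hartogs' theorem it is entire.

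Suppose that a D-algebraic first integral exists. Proposition \ref{crit} then gives two independent entire solutions, and so a nonzero solution $h$ with $h(0)=0$. Its lowest homogeneous term $h_0$ is a nonconstant polynomial. Comparing lowest terms in $Xh=kh$, we find that either $Xh_0=0$ or $Xh_0=k_0h_0$, where $k_0$ is the lowest term of $k$. In both cases $h_0$ is a Darboux polynomial, a contradiction.
\end{proof}

In particular, the Jouanolou field (\ref{jou}) has no D-algebraic first integral for any $m\geq3$. We also need the inhomogeneous equation. Note that, by Proposition \ref{crit}, the absence of D-algebraic first integrals among germs implies their absence in every differential extension.

\begin{prop}\label{desc}
Let $X$ have no D-algebraic first integral. If $h$ is D-algebraic and $Xh\in K$, then $\mathrm dh$ is a rational 1-form.
\end{prop}
\begin{proof}
Let $L$ be generated over $K$ by all $\partial^\alpha h$. In characteristic zero the differential ring $L\otimes_KL$ is reduced, and its minimal primes are differential ideals. Modulo any of them, $h\otimes1-1\otimes h$ is D-algebraic and is annihilated by $X$, so its derivatives vanish. Hence $\partial_ih\otimes1=1\otimes\partial_ih$ in $L\otimes_KL$, which means that $\partial_ih\in K$.
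\end{proof}

\section{Jacobi's construction for $n\geq4$}
Let $E\in\mathcal H_n$ be written in the form (\ref{nf})--(\ref{div}). In the next three subsections we assume that
\begin{equation}\label{hyp}
V\ \mbox{has no Darboux polynomial.}
\end{equation}
The quadratic form $q$ is arbitrary. For any linear form $\ell$ the fields $V$ and $V+\ell R$ have the same homogeneous Darboux polynomials, so $V+\ell R$ also satisfies (\ref{hyp}).

\subsection{Darboux polynomials}
\begin{prop}\label{darb}
Under assumption (\ref{hyp}) the field $E$ has no rational first integral. It has at most one irreducible homogeneous Darboux polynomial $P$, up to a constant factor. If $P$ exists, then $P=p\,w$ with $w=u+r(y)$, where $p(y)$ is a homogeneous polynomial of some degree $d$ and $r$ is rational. In this case
\begin{equation}\label{ric}
Vr+r^2+q=0\,,\qquad Ew=-w^2\,,\qquad EP=\bigl(\ell-(2d+1)u\bigr)P\,,
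\end{equation}
where $\ell=Vp/p-r$ is a linear form in $y$.
\end{prop}
\begin{proof}
Let $P$ be a square-free homogeneous Darboux polynomial of degree $m$ in $u$. If $m=0$, it is a Darboux polynomial of $V$, so $m\geq1$. Write
\[
P=p(y)\prod_{j=1}^m(u+r_j)\,,\qquad d=\deg p\,,
\]
with distinct algebraic functions $r_j(y)$, homogeneous of degree one. Each factor $u+r_j$ must divide
\[
E(u+r_j)=(Vr_j+r_j^2+q)-(u+r_j)^2\,.
\]
Hence $Vr_j+r_j^2+q=0$. The cofactor of $P$ is therefore $\ell-(2d+m)u$ with $\ell=Vp/p-\sum r_j$, and $\ell$ must be a linear form.

Since $V(r_i-r_j)=-(r_i+r_j)(r_i-r_j)$, the discriminant $\mathfrak d=p^{2m-2}\prod_{i<j}(r_i-r_j)^2$ satisfies
\[
V\mathfrak d=(2m-2)\,\ell\,\mathfrak d\,.
\]
For $m\geq2$ it is a nonconstant polynomial in $y$, which contradicts (\ref{hyp}). So $m=1$. This proves (\ref{ric}). It also proves uniqueness, since the product of two different irreducible homogeneous Darboux polynomials would have $m\geq2$.

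The powers of $P$ have distinct cofactors, so every Darboux polynomial is a constant multiple of one of these powers. The numerator and the denominator of a rational first integral have equal cofactors, so no such integral exists.
\end{proof}

\subsection{Characteristic functions}
\begin{prop}\label{noint}
Under assumption (\ref{hyp}) the field $E$ has no D-algebraic first integral, whatever $q$ is.
\end{prop}
\begin{proof}
If $E$ has no Darboux polynomial, we apply Proposition \ref{hom}. Otherwise let $P=pw$ be as in Proposition \ref{darb}, and put
\[
z=P^{-2/(2d+1)}\,y\,,\qquad V'=V-\frac{2\ell}{2d+1}\,R\,.
\]
Near a generic point $w,z_1,\ldots,z_{n-1}$ are coordinates, and the inverse map $y=w^2p(z)^2z$, $u=w-r(y)$ is rational. By (\ref{ric}) we have $Ez_i=P^{-2/(2d+1)}V'_i(y)=w^2p(z)^2V'_i(z)$. Thus
\[
E=w^2\bigl(-\partial_w+p(z)^2\,V'\bigr)\,,
\]
where $V'$ now acts in the variables $z$. By Proposition \ref{hom}, $V'$ has no D-algebraic first integral.

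Suppose that a germ $f(w,z)$ is a D-algebraic first integral of $E$. Then $\partial_wf\neq0$, since otherwise $f$ would be a first integral of $V'$. A level set of $f$ through a generic point is a graph $w+T(z)=0$ with $T$ D-algebraic. Its invariance means that
\[
V'T=p^{-2}\,.
\]
By Proposition \ref{desc} the form $\mathrm dT$ is rational. From $[R,V']=V'$ we get $V'\bigl(RT+(2d+1)T\bigr)=0$, so $RT+(2d+1)T$ is constant. After adding a constant to $T$ we have $RT=-(2d+1)T$. Since $RT$ is rational, so is $T$.

Now evaluate $T$ at $y$ and use (\ref{ric}):
\[
E\bigl(P^2T(y)\bigr)=P^2(VT+2\ell T)=P^2\,V'T=w^2=-Ew\,.
\]
So $w+P^2T(y)$ is annihilated by $E$. It is rational and has degree two in $u$, which contradicts Proposition \ref{darb}.
\end{proof}

\subsection{Multipliers}
\begin{prop}\label{mult}
Under assumption (\ref{hyp}) the field $E$ has a D-algebraic multiplier if and only if the equation
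\begin{equation}\label{poly}
V^2p+q\,p=0
\end{equation}
has a nonzero homogeneous polynomial solution $p(y)$. In this case the multiplier is unique up to a constant factor and equals
\begin{equation}\label{M}
M=(u\,p+Vp)^{-2n/(2d+1)}\,,\qquad d=\deg p\,.
\end{equation}
\end{prop}
\begin{proof}
If (\ref{poly}) holds, then $E(up+Vp)=-(2d+1)\,u\,(up+Vp)$. So the function (\ref{M}) satisfies $EM=2nuM$ and is a multiplier. Uniqueness follows from Proposition \ref{noint}, because $E$ annihilates the quotient of two multipliers.

Conversely, let $M$ be a D-algebraic multiplier and $h=\log M$, so that $Eh=2nu$. By Propositions \ref{noint} and \ref{desc} the form $\mathrm dh$ is rational. The relations (\ref{sl2}) give $E(Hh)=0$, hence $Hh=2\kappa$ is constant. For the rational function $s=Fh$ and the number $\gamma=2n+2\kappa$ they also give
\[
Es=\gamma\,,\qquad Hs=-2s\,,\qquad E(Fs)=-2s\,.
\]
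The rational function $\gamma Fs+s^2$ is annihilated by $E$ and is homogeneous of degree $-2$. Therefore
\[
\gamma Fs+s^2=0\,.
\]
If $\gamma=0$, then $s=0$, so $h=h(y)$ with $Rh=-n$ and $Vh=0$. This contradicts Proposition \ref{hom} for $V$.

So $\gamma\neq0$, $s\neq0$ and $F(\gamma/s)=1$. Thus $w=\gamma/s$ has the form $u+r(y)$, is homogeneous of degree one, and satisfies $Ew=-w^2$. Its numerator is then the Darboux polynomial $P=pw$ of Proposition \ref{darb}. The function $h_0=h-\gamma\log P$ does not depend on $u$, and $Rh_0=b$ is constant. By (\ref{ric}) the equation $Eh=2nu$ splits into
\begin{equation}\label{split}
Vh_0=-\gamma\ell\,,\qquad -2b=2n+(2d+1)\gamma\,.
\end{equation}
Write $\mathrm dh_0=\beta/Q$, where $\beta$ is a polynomial 1-form and $Q(y)$ is the least common denominator. The form $\mathcal L_V\mathrm dh_0=-\gamma\,\mathrm d\ell$ is polynomial, so $Q$ divides $(VQ)\beta$ and hence divides $VQ$. By (\ref{hyp}), $Q$ is constant. The coefficients of $\mathrm dh_0$ are thus polynomials homogeneous of degree $-1$, so $h_0$ is constant.

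Now (\ref{split}) gives $\ell=0$ and $\gamma=-2n/(2d+1)$. Hence $r=Vp/p$, the Riccati equation in (\ref{ric}) becomes (\ref{poly}), and $M$ is proportional to (\ref{M}).
\end{proof}

\textbf{Remark 1.} For $q=0$ we can take $p=1$. So for each $n\geq4$ there are systems with the rational multiplier $u^{-2n}$ and without any D-algebraic first integral.

\subsection{The generic case}
In Jacobi's sense, a complete solution is a local family of trajectories
\[
x_k=\phi_k(x_n,C_1,\ldots,C_{n-1})\,,\quad k=1,\ldots,n-1\,,\qquad \det(\partial\phi_k/\partial C_l)\neq0\,.
\]
We call it D-algebraic if the $\phi_k$ are D-algebraic functions of all their arguments.

\begin{prop}\label{main}
Let $n\geq4$. There is a countable union of proper algebraic subsets of $\mathcal H_n$ outside which the field $E$ has no D-algebraic first integral, no D-algebraic multiplier and no D-algebraic complete solution on any open set. The system (\ref{ex}) has these three properties for every $n\geq4$.
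\end{prop}
\begin{proof}
Solving a D-algebraic complete solution for the constants $C_l$ gives D-algebraic first integrals. By Propositions \ref{noint} and \ref{mult} it is therefore enough to check that (\ref{hyp}) holds and that (\ref{poly}) has no nonzero homogeneous polynomial solution.

For the system (\ref{ex}) put $u=x_n$. Then
\[
\dot u=y_1^2-u^2\,,\qquad \dot y_i=y_{i+1}^2-2uy_i\,.
\]
So $q=y_1^2$, and $V$ is the divergence-free field (\ref{jou}) with $m=n-1\geq3$. It satisfies (\ref{hyp}) by the theorem of Jouanolou and \.Zo\l\k{a}dek. The identities
\[
V^2y_i=2y_{i+1}Vy_{i+1}\,,\qquad V^2(p_1p_2)=p_1V^2p_2+p_2V^2p_1+2\,Vp_1\,Vp_2
\]
show that $V^2$ maps $\mathbb Z[y]$ into $2\mathbb Z[y]$. In each degree (\ref{poly}) is a linear system with integer coefficients. If it had a nonzero solution, it would have one with coprime integer coefficients. Reduction modulo $2$ would then give $y_1^2p\equiv0$, which is impossible.

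Now fix a degree $d$. The pairs $(V,q)$ for which (\ref{poly}) has a nonzero solution of degree $d$ form an algebraic set, defined by the vanishing of minors. The same is true of the pairs for which $V$ has a homogeneous Darboux polynomial $P$ of degree $d$. Indeed, the condition on $(V,P)$ is the linear dependence of $VP,y_1P,\ldots,y_{n-1}P$, which is closed, and $P$ runs over a projective space. None of these sets contains the pair considered above. Since $E\mapsto(V,q)$ is a surjective polynomial map, their preimages are proper algebraic subsets of $\mathcal H_n$. We take the union over all $d$.
\end{proof}

\textbf{Remark 2.} For real $a_k$ a proper algebraic subset of $\mathcal H_n$ meets the space of real systems in a set of measure zero. So Proposition \ref{main} applies to almost all the real polynomial systems of \cite{ts} with $n\geq4$, and to their real analytic integrals and multipliers.

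\section{Conclusion}
Every system (\ref{fam}) is locally completely integrable, with the multiplier and characteristic functions described in Section 2. For quadratic systems in three dimensions these are classical functions, so Jacobi's construction recovers all the systems given by Lie's construction. In any higher dimension it misses almost all of them, as long as its input is D-algebraic.

We have not classified the exceptional systems. By Proposition \ref{noint}, those with a D-algebraic first integral lie among the systems for which $V$ has an invariant algebraic cone. By Proposition \ref{crit}, only quotients of holonomic functions need to be examined there. Propositions \ref{crit} and \ref{hom} do not use the $sl(2)$ relations, so they also apply to polynomial systems built from other Lie algebras.

\end{document}
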